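# A short proof of the Ioana–Popa–Vaes superrigidity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ioana, Popa and Vaes proved that many generalized wreath product groups are determined by their von Neumann algebras. We give a short proof of their theorem in full generality, including amplifications. Their clustering argument, conjugacy criterion for actions, and vanishing theorem for dual 2-cocycles are replaced by a fourth-moment estimate and an extremal problem in Hilbert space.

## 1. Introduction

All groups are countable. Let $\Gamma$ be an icc group acting on a nonempty countable set $I$. We assume Condition 8.1 of [IPV]:

* There are infinite subgroups $\Gamma_0\le\Gamma_1\le\dots\le\Gamma_\ell=\Gamma$, each almost normal (commensurated) in the next. Either $\Gamma_0\le\Gamma_1$ has relative property (T), or the centralizer of $\Gamma_0$ in $\Gamma_1$ is nonamenable.
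* Each $\operatorname{Stab}i$ is amenable. For some $\kappa$, the pointwise stabilizer $\operatorname{Stab}F$ is finite whenever $|F|\ge\kappa$.

Let $H$ be a nontrivial abelian group, and put
$$B=H^{(I)},\qquad G=B\rtimes\Gamma,\qquad A=LB,\qquad M=LG.$$
Let $\Lambda$ be any group, and suppose that $L\Lambda$ is identified with $M^t$ by a $*$-isomorphism, for some $t>0$. We write $v_s$ for the canonical unitaries of $\Lambda$, and $u_y$ for those of other groups.

**Theorem A** ([IPV, Theorem 8.2]). *We have $t=1$. There are a unitary $w\in M$, a character $\omega$ of $\Gamma$, an injective homomorphism $\delta:\Gamma\to\Lambda$ and an abelian subgroup $\Sigma\le\Lambda$ such that*
$$\Lambda=\Sigma\rtimes\delta(\Gamma),\qquad w^*Aw=L\Sigma,\qquad w^*u_gw=\omega(g)v_{\delta(g)}\quad(g\in\Gamma).$$

**Theorem B** ([IPV, Theorem 8.3]). *Assume also that $(\operatorname{Stab}i)\cdot j$ is infinite whenever $i\ne j$.*

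1. *If $|H|$ is a square-free integer, then $\Lambda\cong G$.*
2. *If $\Gamma$ is transitive on $I$, then $\Lambda\cong H_1^{(I)}\rtimes\Gamma$ for an abelian group $H_1$ with $|H_1|=|H|$.*
3. *If $|H|\in\{2,3\}$, there are an isomorphism $\delta':\Lambda\to G$ and a character $\omega'$ of $\Lambda$ with $v_s=\omega'(s)\,w^*u_{\delta'(s)}w$ for all $s$.*

Theorem 1.1 of [IPV] is the case $H=\mathbb Z/n\mathbb Z$, $\Gamma=\Gamma_0^{(S)}\rtimes S$, $I=\Gamma/S$, with $\Gamma_0$ any nonamenable group and $S$ any infinite amenable group. The hypotheses hold there. Indeed, $\Gamma$ is icc, and we use the chain $\Gamma_0\lhd\Gamma_0^{(S)}\lhd\Gamma$. Identify $I$ with $\Gamma_0^{(S)}$. The stabilizer in $S$ of a nontrivial element of $\Gamma_0^{(S)}$ preserves its finite support, so it is finite. This gives $\kappa=2$ and the extra hypothesis of Theorem B.

### Previous proofs

Following [PV, Io], the proof in [IPV] studies the comultiplication $\Delta(v_s)=v_s\otimes v_s$. It has four main parts.

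1. Popa's deformation and spectral gap methods [P1, P3] locate $\Delta(L\Gamma)$ ([IPV, §4]).
2. A clustering argument, developed from [P2, Io], locates the relative commutant of $\Delta(A)$ ([IPV, §5]).
3. A conjugacy criterion for actions combines these two results ([IPV, §6]).
4. A vanishing theorem for symmetric dual 2-cocycles recovers the group ([IPV, §3]).

Later work changed this scheme for other classes of groups. Berbec and Vaes [BV] replace clustering by deep theorems on normalizers in crossed products by hyperbolic groups and free products. These theorems are unavailable for an arbitrary nonamenable $\Gamma_0$. Krogager and Vaes [KV, Theorem 4.1] extend [IPV, Theorem 3.1] to a conjugacy criterion for groups of unitaries with large Fourier coefficients; see also [DV, Theorem 4.1]. Their criterion rests on the cocycle theorem and has a hypothesis on centralizers in the unknown group. I know of no earlier proof of Theorems A and B that avoids parts 2–4.

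### What is new

The proof below removes parts 2–4. It has two new ingredients.

* **A fourth-moment estimate (§4).** One commutation relation in $\Delta(A)$, tested against one group element, shows that the largest $\Lambda$-Fourier coefficient of $u_g$ has positive mean over $g\in\Gamma$.
* **An extremal problem (§5).** We maximize, over unit vectors $\xi$, the mean fourth power of the $\ell^4(\Lambda)$-norm of $u_g\xi$. When $t=1$, a maximizer is itself a unitary conjugating $\Gamma$ into $\mathbb T\Lambda$.

Section 6 excludes $t\ne1$. Section 7 then finds $\Sigma$ by reusing the elementary lemma behind §4.

Part 1 is proved in full in §3. Its ideas come from [P1, P3, Va, IPV], but we run the argument only once, on both tensor factors together. The idea that commutativity forces large Fourier coefficients comes from [P2, Io] and [IPV, §5]. The existence of a maximizer follows the concentration-compactness pattern of [BL, Li]. Apart from textbook facts, the only result we quote is Popa's intertwining theorem.

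## 2. Preliminaries

### Matrices and means

A *matrix over* $L\mathcal G$ is a finite rectangular matrix with entries in $L\mathcal G$. Put $\operatorname{Tr}x=\sum_j\tau(x_{jj})$ and $\langle x,x'\rangle=\operatorname{Tr}(x'^*x)$. Write $x=\sum_y\hat x(y)u_y$, with scalar matrices $\hat x(y)$. The *height* $\operatorname{ht}(x)$ is the largest absolute value of an entry of any $\hat x(y)$. A *monomial* is a matrix unit times some $u_y$.

For $Y\subset\mathcal G$, let $P_Y$ be the orthogonal projection onto the matrices supported on $Y$. A *coset* of a subgroup $R$ means a set $Y=yRy'$. For such $Y$, the map $P_Y$ contracts the operator norm.

Let $K$ be a group, $\rho$ a unitary representation of $K$, and $\Pi$ the projection onto its invariant vectors. The vector $\Pi\xi$ lies in the closed convex hull of $\rho(K)\xi$. Hence
$$\mathbf m\big(\langle\rho(\cdot)\xi,\eta\rangle\big)=\langle\Pi\xi,\eta\rangle$$
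defines a positive, translation-invariant functional on the algebra of matrix coefficients (Godement's mean). Extend it to a state $\mathbf m$ on $\ell^\infty(K)$. The extension need not be invariant.

Call a bounded function $f$ *negligible* if $\mathbf m(|f|)=0$, or equivalently $\mathbf m(|f|^2)=0$. Negligible functions form a closed ideal. The indicator of a coset of an infinite-index subgroup $R\le K$ is negligible, since $\ell^2(K/R)$ has no nonzero invariant vector.

**Approximation.** We will use the expressions $\|P_Y(x\,z_g\,x')\|_2$ and $\operatorname{ht}(x\,z_g\,x')$, and traces of similar products. Here $x,x'$ are fixed and $(z_g)$ is bounded in operator norm. These expressions are $\|\cdot\|_2$-continuous in each fixed matrix, uniformly in $g$ and $Y$. We may therefore approximate the fixed matrices, one at a time, by finitely supported ones. In particular, negligibility for all monomials implies negligibility for all fixed matrices.

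### Intertwining

A *representation of $K$ over $L\mathcal G$* is a homomorphism $\gamma:K\to\mathcal U(pM_k(L\mathcal G)p)$, where $p$ is a nonzero projection. Since $p$ is invariant under $\operatorname{Ad}\gamma$,
$$\mathbf m\,\langle\gamma(g)x\gamma(g)^*,x\rangle\ \ge\ |\operatorname{Tr}(px)|^2/\operatorname{Tr}p.\tag{1}$$

For an $L\mathcal G$-bimodule $\mathcal H$, let $\gamma[\mathcal H]$ denote the unitary representation $\operatorname{Ad}\gamma$ on $pM_k(\mathcal H)p$. For $R\le\mathcal G$, let $\mathcal H_R=L^2\langle L\mathcal G,e_R\rangle=\ell^2(\mathcal G\times_R\mathcal G)$ be the bimodule of the basic construction for $LR\subset L\mathcal G$. Then
$$\|P_R(x^*\gamma(g)x')\|_2^2=\langle\gamma(g)\,x'e_Rx'^*\,\gamma(g)^*,\ xe_Rx^*\rangle.\tag{2}$$

Write $\gamma\prec R$ if the following equivalent conditions hold.

* **(a)** $\gamma[\mathcal H_R]$ has a nonzero invariant vector.
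* **(b)** There are a representation $\theta$ of $K$ over $LR$ and a nonzero matrix $X=pX\theta(e)$ over $L\mathcal G$ with $\gamma(g)X=X\theta(g)$ for all $g$. We say that $X$ *intertwines $\gamma$ into $R$*.
* **(c)** For some coset $Y$ of $R$, the function $\|P_Y\gamma(g)\|_2$ is not negligible.

The equivalence of (a) and (b) is Popa's intertwining theorem [P1, Theorem 2.1]. The equivalence of (a) and (c) follows from (2) and approximation, since the vectors $xe_Rx^*$ span a dense subspace.

The relation is unchanged on passing to a finite-index subgroup of $K$: in (a), sum the translates of a positive invariant vector. By (c), $\gamma\prec R$ implies $\gamma\prec R'$ whenever $[R:R\cap R']<\infty$.

The next lemma is a form of [P1, Theorem 3.1].

**Lemma 2.1.** *Let $X,X'$ intertwine $\gamma$ into $R$. If $\gamma\not\prec R\cap yRy^{-1}$, then $P_{RyR}(X^*X')=0$.*

*Proof.* Let $\theta,\theta'$ be the corresponding representations over $LR$. Put
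$$\xi=P_{RyR}(X^*X'),\qquad T=P_R(X^*X),\qquad x_g=P_R(X^*\gamma(g)X)=T\theta(g).$$
We have $\theta(g)X^*X'\theta'(g)^*=X^*X'$, and $P_{RyR}$ is $LR$-bimodular. Hence $x_g\xi\theta'(g)^*=T\xi$.

Let $\eta,\eta'$ be monomials supported at $r,r'\in RyR$. Then $|\langle x_g\eta\theta'(g)^*,\eta'\rangle|\le\|P_Yx_g\|_2$, where $Y=R\cap r'Rr^{-1}$ is a coset of $R\cap yRy^{-1}$. This function is negligible by (c) and approximation. By density, so is the constant function $\langle x_g\xi\theta'(g)^*,\xi\rangle=\langle T\xi,\xi\rangle$. Thus $T\xi=0$.

The support projection $q$ of $T$ satisfies $Xq=X$, because $P_R$ is faithful. So $\xi=q\xi=0$. ∎

### The comultiplication

In both cases of our hypothesis, $\Gamma_1$ is nonamenable. Thus every orbit in $I$ is infinite. Since $\Gamma$ is icc, it follows that
$$\text{every }y\in G\setminus\{e\}\text{ has an infinite }\Gamma\text{-conjugacy class.}\tag{3}$$

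Write $N=L\Lambda=1_NM_d(M)1_N$, where $\operatorname{Tr}1_N=t$. Let $\mathcal X=M_{1,d}(L^2M)1_N$, an $M$-$N$-bimodule. Since $M$ is a factor, there are finitely many bounded $a_i\in\mathcal X$ with $\sum_i a_ia_i^*=1$. Let $a$ be the row $(a_i)$, and define the $*$-homomorphism
$$\Phi(x)=\Delta(a^*xa)=\big(\Delta(a_i^*xa_j)\big)_{ij}\qquad(x\in M).$$
We regard $\Phi(x)$ as a matrix over $M\bar\otimes M=L(G^2)$, where $G^2=G\times G$. If $t=1$, one can take $\mathcal X=L^2M$, $a=1$ and $\Phi=\Delta$.

We can recover $\Delta$ from $\Phi$. If $c_k$ is the $k$-th row of $1_N$ and $C_k=\Delta(a^*c_k)$, then
$$\Delta(x)=\sum_{j,k=1}^d C_j^*\,\Phi(x_{jk})\,C_k\qquad(x\in N).\tag{4}$$
Note also that $G^2=H^{(J)}\rtimes\Gamma^2$, where $J=I\sqcup I$.

**Lemma 2.2.** *Let $G'$ be a group containing $G$, and let $R=R_1\times R_2\le G'\times G'$. View $\gamma(g)=\Phi(u_g)$ as a representation of $\Gamma$ over $L(G'\times G')$. If some $R_i$ is trivial, then $\gamma[\mathcal H_R]$ is contained in a multiple of the regular representation. If some $R_i$ is amenable, it is weakly contained in the regular representation.*

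*Proof.* Call a bimodule coarse if it embeds in a multiple of $L^2\otimes L^2$. We have $\mathcal H_R=\mathcal H_{R_1}\otimes\mathcal H_{R_2}$. Put $\mathcal L_i=1_NM_d(\mathcal H_{R_i})1_N$.

Suppose $R_2$ is trivial. Then $\mathcal L_2$ is a tensor product of a left and a right $N$-module, so it is coarse. Equivalently, it embeds in a multiple of the regular representation of $\Lambda\times\Lambda$. By Fell absorption, so does $\mathcal L_1\otimes\mathcal L_2$, which is therefore a coarse $N$-bimodule via $\Delta$. Amplifying, we see that the space of $\gamma[\mathcal H_R]$ is a coarse $M$-bimodule via $\Phi$. This proves the first assertion.

If $R_2$ is amenable, then $\mathcal H_R$ is weakly contained in $\mathcal H_{R_1\times\{e\}}$, which gives the second. The case of $R_1$ is symmetric. ∎

## 3. The deformation argument

**Proposition 3.1.** *There is a partial isometry $\Omega$ over $L(G^2)$ with $\Omega\Omega^*=\Phi(1)$ such that $V_g=\Omega^*\Phi(u_g)\Omega$ is a matrix over $L(\Gamma^2)$ for every $g\in\Gamma$.*

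*Proof.* Let $p\le\Phi(1)$ be a nonzero projection commuting with all $\Phi(u_g)$, and put $\gamma(g)=\Phi(u_g)p$. It suffices to find a nonzero partial isometry $X=pX$ such that $XX^*$ commutes with $\gamma$ and every $X^*\gamma(g)X$ is a matrix over $L(\Gamma^2)$.

Indeed, by maximality we then obtain such $X_j$ with $\sum_jX_jX_j^*=\Phi(1)$. As $L(\Gamma^2)$ is a II$_1$ factor, we can multiply them on the right by partial isometries over $L(\Gamma^2)$ to make their right supports orthogonal. Their sum is $\Omega$.

After a unitary conjugation, we may assume that $p$ is a matrix over $L(\Gamma^2)$. The conclusions of Lemma 2.2 still hold for $\gamma$.

Put $H'=H\times\mathbb Z$ and consider
$$G\ \le\ G'=(H'\times0)^{(I)}\rtimes\Gamma\ \le\ \widetilde G=(H'\times H')^{(I)}\rtimes\Gamma.$$
Identify the diffuse abelian algebra $LH'$ with $L^\infty(\mathbb R)$, with Gaussian measure. Rotations of $\mathbb R^2$ and reflection in its first axis act on $L(H'\times H')$. Apply them at every point of $J$, and fix $L(\Gamma^2)$. This gives a continuous flow $(\alpha_\varphi)$ and an automorphism $\beta$ of $L(\widetilde G^2)$. Here $\beta$ fixes $L(G'^2)$, $\beta\alpha_\varphi=\alpha_{-\varphi}\beta$, and $\alpha_{\pi/2}$ moves the first copy of $LH'$ to the second.

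Decompose $\mathcal H=\ell^2(\widetilde G^2)\ominus\ell^2(G'^2)$ according to double cosets of $G'^2$. Each has a representative $(b_1,b_2)\neq0$ with $b_i\in(0\times H')^{(I)}$. It contributes the bimodule $\mathcal H_{R_1\times R_2}$ with $R_i=H'^{(I)}\rtimes\operatorname{Stab}b_i$. At least one $R_i$ is amenable. By Lemma 2.2, $\gamma[\mathcal H]$ is weakly contained in the regular representation.

Let $\mathcal W_\varphi$ consist of the matrices $W=pWp$ over $L(\widetilde G^2)$ that satisfy $\gamma(g)W=W\alpha_\varphi(\gamma(g))$ on some finite-index subgroup of $\Gamma_0$.

*Step 1: $\mathcal W_\varphi\ne0$ for small $\varphi$.* By polar decomposition, it suffices to find a nonzero $\Gamma_0$-invariant vector for the representation $\xi\mapsto\gamma(g)\xi\alpha_\varphi(\gamma(g))^*$. The vector $p$ becomes almost invariant as $\varphi\to0$. This settles the case of relative property (T).

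In the other case, nonamenability gives a finite set $S_0$ centralizing $\Gamma_0$ and a constant $c$ such that $\|\xi\|_2\le c\sum_{h\in S_0}\|[\gamma(h),\xi]\|_2$ on the space of $\gamma[\mathcal H]$. For $g\in\Gamma_0$, apply this to the $\mathcal H$-component $\xi$ of $\alpha_\varphi(\gamma(g))$. Since $\beta$ fixes the other component,
$$\|\alpha_{2\varphi}(\gamma(g))-\gamma(g)\|_2=\|(1-\beta)\alpha_\varphi(\gamma(g))\|_2\le2\|\xi\|_2\le4c\sum_{h\in S_0}\|\alpha_\varphi(\gamma(h))-\gamma(h)\|_2.$$
So for small angles the $\Gamma_0$-orbit of $p$ stays within $\|p\|_2/2$ of $p$. Its closed convex hull contains a nonzero invariant vector.

*Step 2: if $\mathcal W_\varphi\ne0$, then $\mathcal W_{2\varphi}\ne0$.* For $h\in\Gamma_1$, the map $W\mapsto\gamma(h)W\alpha_\varphi(\gamma(h))^*$ preserves $\mathcal W_\varphi$. Hence the supremum $q$ of the left supports of the elements of $\mathcal W_\varphi$ commutes with $\gamma(\Gamma_1)$. As $\Gamma_1$ is nonamenable, the $\mathcal H$-component of $q$ vanishes. Thus $\beta(q)=q\neq0$, and $\beta(W')^*W\ne0$ for some $W,W'\in\mathcal W_\varphi$. The element $\alpha_\varphi(\beta(W')^*W)$ belongs to $\mathcal W_{2\varphi}$.

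*Step 3: $\gamma|_{\Gamma_0}\prec\Gamma^2$ over $L(G^2)$.* Steps 1 and 2 give $0\ne W\in\mathcal W_{\pi/2}$, intertwining on a finite-index subgroup $K\le\Gamma_0$. The matrices $\alpha_{\pi/2}(\gamma(g))$ are supported on $G''^2$, where $G''=(0\times H')^{(I)}\rtimes\Gamma$. The coordinate retraction $\widetilde G^2\to G^2$ sends $G''^2$ to $\Gamma^2$. Hence every set $G^2\cap y'G''^2y^{-1}$ lies in a coset of $\Gamma^2$ in $G^2$.

If $\gamma|_K\not\prec\Gamma^2$, it follows that $\langle\gamma(g)\eta\,\alpha_{\pi/2}(\gamma(g))^*,\eta'\rangle$ is negligible on $K$ for monomials $\eta,\eta'$, and then for all matrices. For $\eta=\eta'=W$ it is the constant $\|W\|_2^2$, a contradiction.

*Step 4: moving up the chain.* Put $\Gamma_{\ell+1}=\Gamma$, and suppose $\gamma|_{\Gamma_k}\prec\Gamma^2$ for some $k\le\ell$. By Lemma 2.2, $\gamma|_{\Gamma_k}\not\prec\operatorname{Stab}F$ whenever $F\subset J$ and $|F|\ge2\kappa$. So we can choose a maximal finite set $F\subset J$ with $\gamma|_{\Gamma_k}\prec R:=\operatorname{Stab}F\le\Gamma^2$. Let $X$ be an intertwiner.

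For $y=br$ with $b\in H^{(J)}$ and $r\in\Gamma^2$, we have
$$R\cap yRy^{-1}=\operatorname{Stab}(F\cup rF)\cap\operatorname{Stab}b.$$
This contains $\operatorname{Stab}(F\cup rF\cup\operatorname{supp}b)$ with finite index. By maximality, $\gamma|_{\Gamma_k}\not\prec R\cap yRy^{-1}$ unless $y$ belongs to $R'=H^{(F)}\rtimes\{r:rF=F\}$.

For $h\in\Gamma_{k+1}$, both $X$ and $\gamma(h)X$ are intertwiners on $\Gamma_k\cap h\Gamma_kh^{-1}$. By Lemma 2.1, $X^*\gamma(h)X$ is supported on $R'$. Its norm is not negligible on $\Gamma_{k+1}$, by (1) with $x=XX^*$. Hence $\gamma|_{\Gamma_{k+1}}\prec R'$.

If $F\neq\emptyset$, a finite-index subgroup of $R'$ lies in $(B\rtimes\operatorname{Stab}i)\times G$ or in $G\times(B\rtimes\operatorname{Stab}i)$ for some $i$. This contradicts Lemma 2.2, since $\Gamma_{k+1}$ is nonamenable. So $F=\emptyset$ and $R'=\Gamma^2$, and the induction continues.

At $k=\ell$ we obtain an intertwiner $X$ for $\Gamma$ with every $X^*\gamma(h)X$, including $X^*X$, supported on $\Gamma^2$. Its polar part is the required partial isometry. ∎

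## 4. A fourth-moment estimate

Fix any $\Omega$ as in Proposition 3.1, and put $\Psi=\Omega^*\Phi(\cdot)\Omega$. Thus $V_g=\Psi(u_g)$. We first find a group element to test against.

**Lemma 4.1.** *Some element of $\Psi(A)$ has a nonzero Fourier coefficient at a point $br$, where $r\in\Gamma^2$ and $b\in H^{(J)}$ has finite stabilizer in $\Gamma^2$.*

*Proof.* For $y=bg\in G$, put $|y|=|\operatorname{supp}b|$. This length is symmetric and subadditive. The function $2^{-|y|}$ is positive definite on $G$: on $B$ it is $\Gamma$-invariant and is a product of copies of the positive definite function $(1+\delta_0)/2$ on $H$. Let $(\rho,\mathcal H_\rho,\xi_0)$ be its GNS triple. Since $\rho(y)\to0$ weakly as $|y|\to\infty$, there are no nonzero invariant vectors.

Consider the $M$-bimodule $\mathcal L=\ell^2G\otimes\mathcal H_\rho$, with left action $u_y\otimes\rho(y)$ and right action on the first factor. As $G$ is icc, a central vector has the form $\delta_e\otimes\xi$ with $\xi$ invariant, so it is zero. Hence the amplification $1_NM_d(\mathcal L)1_N$ has no nonzero $N$-central vector. For $\zeta=1_d\otimes\delta_e\otimes\xi_0$, the function
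$$\langle v_s\zeta v_s^*,\zeta\rangle=\sum_{y\in G}2^{-|y|}\|\hat v_s(y)\|_2^2$$
therefore has mean zero on $\Lambda$. It tends to zero along some sequence $(s_n)$. Put $Y_k=\{(y_1,y_2):\min(|y_1|,|y_2|)\le k\}$. Then
$$\|P_{Y_k}\Delta(v_{s_n})\|_2\to0\quad\text{for every }k,\qquad\text{while}\quad\|\Delta(v_{s_n})\|_2=t.$$

If the lemma fails, $\Psi(A)$ is supported on $Y_\kappa$. So is $\Psi(M)$, because $V_g$ is supported on $\Gamma^2$. Approximate the matrices $\Omega^*C_j$ arising from (4) by finitely supported ones. This gives a single $k$ such that every $\Delta(v_s)$ is within $t/2$ of a matrix supported on $Y_k$, a contradiction. ∎

For finite $F\subset J$, put $D_F=\{r\in\Gamma^2:rF\cap F\ne\emptyset\}$. This is a finite union of cosets of point stabilizers.

**Lemma 4.2.** *Let $b_1,\dots,b_4\in H^{(J)}$ be supported in $F$, and let $r_1,\dots,r_4\in\Gamma^2\setminus D_F$. If $b_1r_1b_2r_2b_3r_3b_4r_4=e$, then*
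$$r_1r_2\cdot b_3=-b_1\qquad\text{and}\qquad r_2r_3\cdot b_4=-b_2.$$

*Proof.* The relation says that $r_1r_2r_3r_4=e$ and
$$b_1+r_1\cdot b_2+r_1r_2\cdot b_3+r_1r_2r_3\cdot b_4=0.$$
Cyclically adjacent terms have disjoint supports. So the first term cancels the third, and the second cancels the fourth. ∎

**Proposition 4.3.** *For some $i,j$, the function $g\mapsto\sup_{s\in\Lambda}|\langle u_ga_j,a_iv_s\rangle|$ on $\Gamma$ is not negligible.*

*Proof.* Suppose all these functions are negligible. We have
$$\Delta(a_i^*u_ga_j)=t^{-1}\sum_s\langle u_ga_j,a_iv_s\rangle\,v_s\otimes v_s.$$
For monomials $\eta,\eta'$ over $M$, Bessel's inequality gives $\sum_s|\langle v_s,\eta\rangle\langle v_s,\eta'\rangle|\le t$. So $\operatorname{ht}(\Phi(u_g))$ is negligible. By approximation, so is $\operatorname{ht}(V_g)$.

By Lemma 4.1, choose $x\in\Psi(A)$ and a monomial $z$ supported at $br$, with $\operatorname{Stab}b$ finite and $\operatorname{Tr}(z^*x)\ne0$. We claim that for all fixed matrices $x_1,x_2$,
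$$f(g)=\operatorname{Tr}\big(z\,V_gz^*V_g^*\;x_1\,V_gx_2V_g^*\big)\quad\text{is negligible.}\tag{5}$$

By approximation, assume that $x_1,x_2$ are monomials. Then
$$f(g)=\tau(u_{b_1}W_1u_{b_2}W_2u_{b_3}W_3u_{b_4}W_4),\qquad b_1=b,\quad b_2=-b.$$
Here the $b_i\in H^{(J)}$ are fixed, and each $W_i$ is a fixed two-sided $\Gamma^2$-translate of an entry of $V_g$ or $V_g^*$. Choose a finite set $F$ containing the supports of the $b_i$.

By Lemma 2.2, $V\not\prec\operatorname{Stab}j$ for every $j\in J$. So $\|P_{D_F}W_i\|_2$ is negligible. The map $1-P_{D_F}$ is bounded in operator norm, being a finite product of maps $1-P_Y$ with $Y$ a coset. Replacing each $W_i$ by $(1-P_{D_F})W_i$ therefore changes $f$ by a negligible function.

The new trace is bounded in absolute value by the sum of $\prod_i|\widehat W_i(r_i)|$ over the relations in Lemma 4.2. By that lemma, each of $k=r_1r_2$ and $k'=r_2r_3$ takes at most $|\operatorname{Stab}b|$ values. Given $k$ and $k'$, the element $r_1$ determines the other $r_i$. By Cauchy–Schwarz, the sum is at most
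$$\sum_{k,k'}\sum_{r_1}|\widehat W_1(r_1)|\,|\widehat W_2(r_1^{-1}k)|\,\operatorname{ht}(V_g)^2\ \le\ |\operatorname{Stab}b|^2\operatorname{ht}(V_g)^2.$$
This proves (5).

Now take $x_1=x^*$ and $x_2=x$. The elements $x^*$ and $V_gxV_g^*$ lie in $\Psi(A)$, so they commute. Hence
$$f(g)=\operatorname{Tr}(z\,V_gz^*x\,V_g^*\,x^*)=\langle V_g(z^*x)V_g^*,\,z^*x\rangle.$$
By (1), this function has strictly positive mean, contradicting (5). ∎

## 5. An extremal problem

This section uses only (3) and the conclusion of Proposition 4.3.

**Proposition 5.1.** *There are a unit vector $w\in\mathcal X$ and elements $s_g\in\Lambda$ such that $\{u_gwv_{s_g}^*:g\in\Gamma\}$ is precompact.*

*Proof.* Take $i,j$ from Proposition 4.3. Let $\eta_0$ be a positive multiple of $a_i$, small enough that $\|\eta_0\|\le1$ and that all the maps
$$T_g:\mathcal X\to\ell^2(\Lambda),\qquad(T_g\xi)(s)=\langle u_g\xi,\eta_0v_s\rangle,$$
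are contractions. Define
$$Q(\xi)=\mathbf m\big(\|T_g\xi\|_4^4\big),\qquad c=\sup_{\|\xi\|=1}Q(\xi).$$
Then $Q$ is norm continuous, and $0<c\le1$ because $Q(a_j)>0$.

*Invariance.* For bounded $\xi$, put $x_g=\eta_0^*u_g\xi=(\eta_0^*a)(a^*u_ga)(a^*\xi)\in N$. Up to a constant factor, $\|T_g\xi\|_4^4$ equals $\|P_R(x_g\otimes x_g)\|_2^2$, where $R$ is the diagonal subgroup of $\Lambda\times\Lambda$. By (2), this is a matrix coefficient of $\Gamma$, so its mean is translation invariant. By continuity,
$$Q(u_h\xi v_s)=Q(\xi)\qquad(\xi\in\mathcal X,\ h\in\Gamma,\ s\in\Lambda).$$

*Translating away from zero.* Consider unit vectors $\eta_1,\dots,\eta_k$ with $Q(\eta_l)\ge c/2$ and $|\langle\eta_lv_s,\eta_{l'}\rangle|<c/4$ for all $s$ and all $l\neq l'$. Fix $g$, and choose $r_l\in\Lambda$ at which $|T_g\eta_l|$ is largest. The Gram matrix of the vectors $u_g\eta_lv_{r_l}^*$ has norm at most $1+kc/4$. Therefore
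$$\sum_{l=1}^k\|T_g\eta_l\|_4^4\le\sum_{l=1}^k|\langle u_g\eta_lv_{r_l}^*,\eta_0\rangle|^2\le1+kc/4.$$
Taking means gives $k\le4/c$.

Fix such a family of maximal size. Then every unit vector $\xi$ with $Q(\xi)\ge c/2$ has a translate $\xi v_s$ in
$$\mathcal C=\{\zeta\in\mathcal X:\ \max_{1\le l\le k}|\langle\zeta,\eta_l\rangle|\ge c/4\}.$$
This set is weakly closed and does not contain $0$.

*Compactness.* Let $\xi_n\in\mathcal C$ be unit vectors with $Q(\xi_n)\to c$. Pass to a subsequence converging weakly to some $\xi\in\mathcal C$. We show that $\zeta_n=\xi_n-\xi$ tends to zero in norm. Note that $\|\zeta_n\|^2\to1-\|\xi\|^2$.

Consider the positive quadratic form
$$q(\zeta)=\mathbf m\Big(\sum_s|(T_g\xi)(s)|^2\,|(T_g\zeta)(s)|^2\Big).$$
By Bessel's inequality, the sum of $q$ over any finite orthonormal family is at most $1$. So $q$ is given by a trace class operator, and $q(\zeta_n)\to0$.

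For complex numbers, $|x+y|^4\le|x|^4+|y|^4+7|xy|(|x|^2+|y|^2)$. Apply this to $x=(T_g\xi)(s)$ and $y=(T_g\zeta_n)(s)$. Use $\sup_s|xy|\le(\sum_s|xy|^2)^{1/2}$ and $\sum_s(|x|^2+|y|^2)\le5$, and take means. We get
$$Q(\xi_n)\le Q(\xi)+Q(\zeta_n)+35\,q(\zeta_n)^{1/2}.$$
In the limit,
$$c\le c\|\xi\|^4+c(1-\|\xi\|^2)^2.$$
Since $0<\|\xi\|\le1$, this forces $\|\xi\|=1$, so $\zeta_n\to0$.

Thus the unit vectors in $\mathcal C$ with $Q=c$ form a nonempty compact set. Take $w$ in this set. Since $Q(u_gw)=c$, every $u_gw$ has a right translate in the same set. ∎

Now define
$$E=\{\xi\in\mathcal X:\ \{u_g\xi v_{s_g}^*\}_{g\in\Gamma}\text{ is precompact}\},$$
a nonzero linear subspace. Put
$$\Lambda_g=\{s\in\Lambda:Ev_s=u_gE\},\qquad Z=\Lambda_e,\qquad\Lambda_\Gamma=\bigcup_{g\in\Gamma}\Lambda_g.$$

**Proposition 5.2.**

1. *For $\xi,\eta\in E$ we have $\xi\eta^*=\langle\xi,\eta\rangle1$. In particular, the elements of $E$ are bounded and $\dim E\le t$.*
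2. *The set $\Lambda_\Gamma$ is a group, $Z$ is a finite normal subgroup of it, and each $\Lambda_g$ is a coset of $Z$. For $\xi\in E$, the element $\xi^*u_g\xi\in L\Lambda$ is supported on $\Lambda_g$.*
3. *Every element of $\Lambda$ with a finite $\Lambda_\Gamma$-conjugacy class belongs to $Z$.*

*Proof.* 1. The elements $u_g\xi\eta^*u_g^*=(u_g\xi v_{s_g}^*)(u_g\eta v_{s_g}^*)^*$ form a precompact subset of $L^1(M)$. Their Fourier coefficients therefore vanish at infinity uniformly in $g$. By (3), $\xi\eta^*$ is scalar. An orthonormal family $(\xi_l)$ in $E$ thus gives orthogonal projections $\xi_l^*\xi_l\le1_N$, each of trace $1$. So $\dim E\le t$.

2. The matrix coefficients of the right $\Lambda$-action on $\mathcal X$ vanish at infinity, uniformly on compact sets of vectors. Consequently:

> $(*)$ If $\xi_g,\eta_g$ range over precompact sets and $|\langle\xi_gv_{r_g},\eta_g\rangle|$ is bounded away from zero, then $r_g$ takes only finitely many values.

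As $E$ is finite dimensional, this vanishing also shows that $Z$ is finite.

Suppose $\langle u_h\xi,\eta v_r\rangle\ne0$ for some $\xi,\eta\in E$. We claim that $r\in\Lambda_h$. With $r_g=s_{gh}r^{-1}s_g^{-1}$, we have
$$\langle u_h\xi,\eta v_r\rangle=\big\langle(u_{gh}\xi v_{s_{gh}}^*)v_{r_g},\ u_g\eta v_{s_g}^*\big\rangle\qquad(g\in\Gamma).$$
By $(*)$, $r_g$ takes finitely many values. For every $\zeta\in E$, the vectors
$$u_g(u_h\zeta v_r^*)v_{s_g}^*=(u_{gh}\zeta v_{s_{gh}}^*)v_{r_g}$$
then form a precompact set. Thus $u_hEv_r^*\subset E$, with equality by dimension. This proves the claim and the assertion about supports.

Since $ww^*=1$, we have $w^*u_hw\ne0$, so $\Lambda_h\neq\emptyset$. The remaining assertions follow from $\Lambda_g\Lambda_h\subset\Lambda_{gh}$ and $\Lambda_g^{-1}=\Lambda_{g^{-1}}$.

3. Choose $s'_g\in\Lambda_g$. The vectors $u_gwv_{s'_g}^*$ lie in the unit sphere of $E$, so $s_g(s'_g)^{-1}$ takes finitely many values by $(*)$. If $r$ has a finite $\Lambda_\Gamma$-conjugacy class, then $s_grs_g^{-1}$ takes finitely many values too. The identity
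$$u_g\xi v_rv_{s_g}^*=(u_g\xi v_{s_g}^*)v_{s_grs_g^{-1}}$$
gives $Ev_r\subset E$. Hence $r\in Z$. ∎

If $t=1$, then $E=\mathbb Cw$ with $w$ unitary, so $Z$ is trivial and $w^*u_gw\in\mathbb T\Lambda$. The next section is needed only for amplifications.

## 6. The amplification is trivial

**Proposition 6.1.** *We have $Z=\{e\}$.*

*Proof.* In this proof, Fourier supports refer to $\Lambda\times\Lambda$. Suppose $Z\ne\{e\}$. The projection $p_Z=|Z|^{-1}\sum_{s\in Z}v_s$ is neither $0$ nor $1_N$, and $Ep_Z\subset E$. So we can choose a unit vector $w\in E$ and $z\in\{p_Z,1_N-p_Z\}$ with $wz=0$.

Since $ww^*=1$, we may apply Proposition 3.1 with $a=w$. Then $U_g:=\Phi(u_g)=\Delta(w^*u_gw)$ is supported on $\Lambda_g\times\Lambda_g$. Multiply each column of $\Omega$ on the right by $w\otimes w$. This gives a row $\Theta$ with entries in $N\bar\otimes N$, satisfying
$$\Theta\Theta^*=U_e,\qquad\Theta(1\otimes z)=0,\qquad U_g\Theta=\Theta V'_g.$$
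Here $V'_g$ is obtained from $V_g$ by applying $x\mapsto(w\otimes w)^*x(w\otimes w)$ to each entry. It is a contraction over $L(\Lambda_\Gamma\times\Lambda_\Gamma)$.

For a double coset $C=Zr\Lambda_\Gamma$, put $\Theta_C=P_{\Lambda\times C}\Theta$. The map $C\mapsto\Lambda_gC$ permutes these double cosets. Comparing supports gives $U_e\Theta_C=\Theta_C$ and $U_g\Theta_C=\Theta_{\Lambda_gC}V'_g$. Therefore
$$\|\Theta_C\|_2\le\|\Theta_{\Lambda_gC}\|_2\qquad(g\in\Gamma).$$

Suppose $\Theta_C\ne0$. By square summability, there are only finitely many sets $\Lambda_gC$. As $Z$ is finite, $\Lambda_\Gamma\cap r\Lambda_\Gamma r^{-1}$ has finite index in $\Lambda_\Gamma$. This subgroup normalizes the finite group $rZr^{-1}$. By Proposition 5.2(3), $rZr^{-1}=Z$. So $v_r$ commutes with $z$.

It follows that the entries of $\Theta$ commute with $1\otimes z$. Hence $(1\otimes z)\Theta=0$, and so $(1\otimes z)\Delta(w^*w)=0$. Applying the normalized trace of $N$ to the first factor gives $t^{-1}z=0$, a contradiction. ∎

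## 7. Proofs of the theorems

We use one standard observation. Since $(\mathrm{id}\otimes\tau(\,\cdot\,v_s^*))\Delta(x)=\tau(xv_s^*)v_s$, a von Neumann subalgebra $P\subset L\Lambda$ with $\Delta(P)\subset P\bar\otimes P$ is the algebra of the subgroup $\{s:v_s\in P\}$.

**Proof of Theorem A.** Take a unit vector $w\in E$. The nonzero projection $w^*w$ is supported on $Z=\{e\}$, so it equals $1_N$. Thus $t=\operatorname{Tr}(ww^*)=1$, and we may regard $w$ as a unitary of $M$. By Proposition 5.2(2),
$$w^*u_gw=\omega(g)v_{\delta(g)}$$
for a character $\omega$ and an injective homomorphism $\delta$.

Replace each $v_s$ by $wv_sw^*$. Then $\Delta(u_g)=\overline{\omega(g)}\,u_g\otimes u_g$. Put $\bar g=(g,g)$ and $\sigma_g=\operatorname{Ad}u_{\bar g}$. The automorphisms $\sigma_g$ preserve $\Delta(A)$. We show that $\Delta(A)\subset A\bar\otimes A$.

Apply Lemma 4.1 with $a=1$ and $\Omega=1$. It gives $x_0\in\Delta(A)$ and $y_0=br$ with $\hat x_0(y_0)\ne0$ and $\operatorname{Stab}b$ finite. Let $x\in\Delta(A)$ and $y\in G^2\setminus B^2$. Commutativity gives
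$$\tau\big(u_{y_0}^*\,\sigma_g(u_y^*)\,x_0\,\sigma_g(x)\big)=\tau\big(\sigma_g(u_y^*x)\,x_0u_{y_0}^*\big).\tag{6}$$
By (3), the only $\sigma$-invariant vectors are scalars. So the right side has mean $\hat x(y)\hat x_0(y_0)$.

We claim that the left side is negligible. By approximation, replace $x_0$ and $x$ by monomials. It then becomes the indicator function of a relation
$$b_1(k_1\bar g)\,b_2(k_2\bar g^{-1})\,b_3(k_3\bar g)\,b_4(k_4\bar g^{-1})=e,$$
with fixed $b_i\in H^{(J)}$ and $k_i\in\Gamma^2$. Here $b_1k_1=y_0^{-1}$ and $b_2k_2=y^{-1}$, so $\operatorname{Stab}b_1$ is finite and $k_2\ne e$.

Let $F$ be a finite set containing the supports of the $b_i$. By Lemma 4.2, either one of the four bracketed elements lies in $D_F$, or $k_1\bar gk_2\bar g^{-1}$ lies in a fixed finite set. The first alternative confines $g$ to finitely many cosets of point stabilizers. The second confines it to finitely many cosets of the centralizer of a nontrivial element of $\Gamma$. All these subgroups have infinite index, which proves the claim.

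Hence $\hat x(y)=0$, and $\Delta(A)\subset A\bar\otimes A$. So $A=L\Sigma$ for an abelian subgroup $\Sigma\le\Lambda$. The group $\delta(\Gamma)$ normalizes $\Sigma$ and meets it trivially. Together they generate $M$, so $\Lambda=\Sigma\rtimes\delta(\Gamma)$. ∎

**Proof of Theorem B.** This deduction is the one in [IPV]. Keep the normalization above, and let $A_i\subset A$ be the copy of $LH$ at $i$.

By the extra hypothesis, the fixed algebra of $\sigma|_{\operatorname{Stab}i}$ in $A\bar\otimes A$ is $A_i\bar\otimes A_i$. It contains $\Delta(A_i)$. Thus $A_i=L\Sigma_i$ for a subgroup $\Sigma_i\le\Sigma$ with $|\Sigma_i|=|H|$. The $A_i$ are independent and generate $A$, so $\Sigma=\bigoplus_i\Sigma_i$.

Conjugation by $\delta(g)$ maps $\Sigma_i$ onto $\Sigma_{gi}$, and it is trivial on $\Sigma_i$ if $gi=i$. Hence
$$\Lambda\cong\Big(\bigoplus_O\Sigma_{i_O}^{(O)}\Big)\rtimes\Gamma,$$
where $O$ runs over the orbits in $I$ and $i_O\in O$. This proves statement 2. It also proves statement 1, since an abelian group of square-free order is cyclic.

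Finally, let $n=|H|\in\{2,3\}$. A generator $v$ of $\Sigma_i$ and a generator $u$ of the copy of $H$ at $i$ are both bijections from the spectrum of $A_i$ onto the $n$-th roots of unity. Every permutation of these roots has the form $\zeta\mapsto\lambda\zeta^{\pm1}$. So $v=\lambda u^{\pm1}$.

It follows that $v_s=\omega'(s)u_{\delta'(s)}$ for all $s\in\Lambda$, with $\omega'(s)\in\mathbb T$ and $\delta'(s)\in G$. Both maps are homomorphisms. The map $\delta'$ is bijective because $(v_s)$ is an orthonormal basis of $L^2M$. Undoing the conjugation by $w$ gives statement 3. ∎
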